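\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cB}{{\mathscr B}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cM}{{\mathscr M}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cV}{{\mathscr V}}
\newcommand{\cW}{{\mathscr W}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sEnd}{\mathop{\mathscr{E}\mathit{nd}}\nolimits}
\newcommand{\sHom}{\mathop{\mathscr{H}\!\mathit{om}}\nolimits}
\DeclareMathOperator{\Az}{Az}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
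\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Rigid stable bundles via $K3$ surfaces without curves]{Rigid stable bundles on hyperk\"ahler varieties of type $K3^{[n]}$, via $K3$ surfaces without curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of O'Grady's existence and uniqueness theorem for rigid slope stable vector bundles on general polarized hyperk\"ahler varieties of type $K3^{[n]}$. Twistor deformations move the problem to the Douady space of a $K3$ surface containing no curves. There uniqueness holds with no stability hypothesis, and it comes from Riemann--Roch on a blown up $K3$ surface. The proof applies to every K\"ahler class which is not orthogonal to a non zero integral $(1,1)$ class.
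\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Two rigid stable vector bundles $\cF,\cG$ on a $K3$ surface with the same Chern character are isomorphic. Mukai's proof~\cite{Mu} is one line long: since $\chi(\cF,\cG)=2$, Serre duality gives a non zero map in one direction or the other. O'Grady found an analogue of this statement for hyperk\"ahler (HK) varieties of type $K3^{[n]}$, first for $n=2$ in~\cite{OG1} and then for all $n$ in~\cite{OG2}. In higher dimension a positive Euler characteristic does not produce a map, and he argues instead by specializing to Lagrangian fibrations. His argument, outlined again in the survey~\cite{OG3}, is the only proof of uniqueness that we know of.

We show that Mukai's argument does suffice, provided it is applied on suitable surfaces inside a suitable non projective deformation of the variety.

\subsection{The main result}\label{subsec:main}
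We denote by $q$ the Beauville--Bogomolov--Fujiki form. For a $K3$ surface $S$ and $n\ge2$ we write as usual $H^2(S^{[n]};\ZZ)=\mu(H^2(S;\ZZ))\oplus\ZZ\delta$. Here $2\delta$ is the class of the divisor of non reduced subschemes, and $q(\delta)=-(2n-2)$. The discriminant of a sheaf is $\Delta=c_1^2-2\rk\cdot\ch_2$, so that $\Delta(\cV)=c_2(\sEnd\cV)$ for a vector bundle $\cV$. We compute it in rational cohomology. Nothing is lost, because manifolds of type $K3^{[n]}$ have torsion free cohomology~\cite{Ma1}.

Fix integers $n\ge2$ and $r_0\ge1$, and put
\[
r:=r_0^n,\qquad N:=r_0^{n-1},\qquad r_{\pm}:=\frac{N(r_0\pm1)}{2},\qquad \kappa:=\frac{N^2(r_0^2-1)}{12}.
\]
Let $i=1$ if $r_0$ is odd and $i=2$ if $r_0$ is even. Let $g,l,e$ be positive integers, and set $\bar e:=4e/i^2$. O'Grady's hypotheses read as follows:
\begin{gather}
b_0:=\frac{i(r_0-1)}{2g}\in\ZZ,\qquad l\mid(n-1),\qquad \gcd(l,r_0)=\gcd\Big(l,\frac{r_0-1}{g}\Big)=1,\label{hyp1}\\
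g^2\bar e+2(n-1)(r_0-1)^2+8\equiv0\pmod{8r_0},\label{hyp2}\\
m_0:=\frac{1}{8l^2}\Big(\bar e+\frac{2(n-1)(r_0-1)^2}{g^2}\Big)\in\ZZ.\label{hyp3}
\end{gather}
Let $S_0$ be a $K3$ surface and $H\in\NS(S_0)$ a primitive class of square $2m_0$ in the positive cone. The class
\[
h_0:=il\,\mu(H)-b_0\delta\in\NS(S_0^{[n]})
\]
is primitive, of square $e$ and divisibility $il$. On a very general small deformation of $(S_0^{[n]},h_0)$ it generates the N\'eron--Severi group and is ample. These deformations single out an irreducible component $\cK^{il}_e(2n)^{\rm good}$ of the moduli space $\cK^{il}_e(2n)$ of polarized varieties of type $K3^{[n]}$ with that square and divisibility. (In~\cite{OG2} the surface $S_0$ is elliptic. Our proof works for any choice.)

\begin{thm}[{O'Grady~\cite[Theorem 1.1]{OG2}}]\label{thm:main}
Assume \eqref{hyp1}, \eqref{hyp2} and \eqref{hyp3}, and let $(X,h)$ be a general member of $\cK^{il}_e(2n)^{\rm good}$. Up to isomorphism, $X$ carries exactly one $h$ slope stable vector bundle $\cE$ with
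\begin{equation}\label{invariants}
\rk\cE=r_0^n,\qquad c_1(\cE)=\frac{g\,r_0^{n-1}}{i}\,h,\qquad \Delta(\cE)=\frac{r_0^{2n-2}(r_0^2-1)}{12}\,c_2(X).
\end{equation}
It satisfies $H^p(X,\sEnd^0\cE)=0$ for every $p$.
\end{thm}

Here $\sEnd^0$ denotes traceless endomorphisms. From now on stable means slope stable. We call a K\"ahler class $\omega$ on a HK manifold $X$ \emph{generic} if $q(\omega,\xi)\ne0$ for every non zero $\xi\in\NS(X)$. For instance an ample class is generic if the Picard number is one. We deduce Theorem~\ref{thm:main} from the following statement.

\begin{thm}\label{thm:kahler}
Let $X$ be a HK manifold of type $K3^{[n]}$, let $\omega$ be a generic K\"ahler class, and let $c\in\NS(X)$. Suppose that there are a $K3$ surface $S_0$, a class $\lambda\in H^2(S_0;\ZZ)$ and a parallel transport operator $P\colon H^2(X;\ZZ)\to H^2(S_0^{[n]};\ZZ)$ such that
\begin{equation}\label{congruences}
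\lambda^2\equiv-2\pmod{2r_0},\qquad P(c)\equiv N\mu(\lambda)-r_-\delta\pmod r.
\end{equation}
Then, up to isomorphism, there is exactly one $\omega$ stable vector bundle $\cE$ on $X$ with $\rk\cE=r$, $c_1(\cE)=c$ and $\Delta(\cE)=\kappa c_2(X)$. All cohomology groups of $\sEnd^0\cE$ vanish.
\end{thm}

\subsection{Comments}
\subsubsection{Comparison with the original proof}
The proof in~\cite{OG2} uses walls and suitable polarizations for modular sheaves, ample cones along Noether--Lefschetz divisors, semi-homogeneous bundles, a theorem of Simpson, Tate--Shafarevich twists, monodromy on torsion points, and an analysis of singular and non reduced Lagrangian fibers. None of these appears below. In their place we use Verbitsky's general results on twistor families (Section~\ref{sec:twistor}) and one elementary argument (Section~\ref{sec:unique}). We quote no result from~\cite{OG1,OG2}.

We also obtain more. The conclusion of Theorem~\ref{thm:main} holds at every point of Picard number one, and on every component of $\cK^{il}_e(2n)$, see Remark~\ref{rmk:components}.

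\subsubsection{Earlier work}
The bundle $\cF[n]^+$ of Section~\ref{sec:basic} and the computation of its cohomology by the McKay correspondence come from O'Grady~\cite{OG1,OG2} and Markman~\cite{Ma4}. Our computation of its discriminant is a shortened version of the one in~\cite{OG2}, where the surface $\Gamma$ below occurs as a test cycle. The transport of Azumaya algebras along twistor paths is due to Verbitsky~\cite{Ve1,Ve2} and Markman~\cite{Ma3}; see~\cite{OG4} for a recent application. Markman used it in~\cite{Ma4} to deform $\cF[n]^+$ to a twisted bundle on any manifold of type $K3^{[n]}$, so the existence half of our proof is close to his. He also exploited the scarcity of subsheaves over Douady spaces of non projective $K3$ surfaces, to prove stability of a different sheaf~\cite{Ma2}. What is new here is the uniqueness argument, Proposition~\ref{prp:unique}.

\subsection{Basic ideas}
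The number of stable bundles in Theorem~\ref{thm:kahler} is unchanged by twistor deformations, and it depends on $c$ only modulo $r$. Hence we may count them on $S^{[n]}$, where $\NS(S)$ is generated by a class congruent to $\lambda$ modulo $r_0$ and of very negative square. Such a surface $S$ contains no curves, and it carries a spherical bundle $\cF$ of rank $r_0$ with no subsheaves of intermediate rank.

Let $\cG$ be any bundle on $S^{[n]}$ with the required invariants. Fixing $n-1$ points and moving the last one gives a surface $\Gamma$, a blow up of $S$. On $\Gamma$ one finds $\chi(\cG,\cF)=2N$, while there are at most $N$ independent maps in each direction. Hence $\cG$ restricts to $\cF^{\oplus N}$ away from the exceptional curves. This holds for all such surfaces, and it forces $\cG$ to be the bundle obtained from $\cF^{\boxtimes n}$ by taking invariants under the symmetric group.

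\subsection{Outline of the paper}
Section~\ref{sec:twistor} proves deformation invariance, and Section~\ref{sec:surface} constructs $(S,\cF)$. Sections~\ref{sec:basic} and~\ref{sec:unique} deal with existence and uniqueness on $S^{[n]}$. The two theorems follow in Section~\ref{sec:end}.

\section{Stable bundles and twistor families}\label{sec:twistor}
\subsection{Summary of results}
In this section $r\ge1$ and $\kappa\in\QQ$ are arbitrary, and $K3$ surfaces count as HK manifolds. For a K\"ahler class $\omega$ and $c\in\NS(X)$, let $M(X,\omega,c)$ be the set of isomorphism classes of $\omega$ stable vector bundles of rank $r$ with $c_1=c$ and $\Delta=\kappa c_2(X)$.

\begin{prp}\label{prp:transport}
Let $\omega,\omega'$ be generic K\"ahler classes on HK manifolds $X,X'$, and let $c\in\NS(X)$, $c'\in\NS(X')$. Suppose that $P(c)\equiv c'\pmod r$ for a parallel transport operator $P$. Then there is a bijection $M(X,\omega,c)\to M(X',\omega',c')$ which preserves the numbers $h^p(\sEnd\cV)$.
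\end{prp}

\subsection{Known results}
On a compact K\"ahler manifold a vector bundle is polystable if and only if it has a Hermite--Einstein connection, and the connection is then unique~\cite{UY,Ko}. We need three standard consequences~\cite{Ko}. Duals and tensor products of polystable bundles are polystable. Holomorphic maps between polystable bundles of degree zero are parallel. In a polystable bundle of degree zero, a saturated subsheaf of non negative degree is a direct summand.

A K\"ahler class $\omega$ on a HK manifold $X$ contains a unique Ricci flat metric. The K\"ahler structures of this metric form the twistor family $(X_t,\omega_t)_{t\in\PP^1}$, with $(X_0,\omega_0)=(X,\omega)$.

\begin{thm}[Verbitsky]\label{thm:verbitsky}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\cA$ be an $\omega$ polystable bundle with $c_1(\cA)=0$ and $c_2(\cA)\in\QQ c_2(X)$. For every $t$, its Hermite--Einstein connection is also the Hermite--Einstein connection of a holomorphic bundle $\cA_t$ on $(X_t,\omega_t)$. The numbers $h^p(\cA_t)$ do not depend on $t$.
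\item[(b)] Every parallel transport operator between HK manifolds with $\NS=0$ is induced by a finite chain of twistor families, consecutive families being glued along fibers with $\NS=0$.
\end{enumerate}
\end{thm}

Item (b) is \cite[Theorems 3.2 and 5.2]{Ve2}, in the form used in~\cite[Section 6]{Ma3}. Item (a) is \cite[Theorems 2.3 and 2.5, Corollary 8.1]{Ve1}. Theorem 2.5 there is worded for stable bundles, so we recall why polystability is enough. The curvature $\Theta$ is primitive of type $(1,1)$ on $X$, hence pointwise orthogonal to every $\omega_t$. Let $\Theta''_t$ be its part of type $(2,0)+(0,2)$ on $X_t$. By the Chern--Weil formula and the Hodge--Riemann relations, $\int c_2(\cA)\,\omega_t^{\dim X-2}$ is a fixed positive multiple of $\|\Theta\|^2-2\|\Theta''_t\|^2$. The integral is independent of $t$ because $c_2(\cA)\in\QQ c_2(X)$, and $\Theta_0''=0$. Thus $\Theta''_t=0$ for all $t$.

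\subsection{Proof of Proposition~\ref{prp:transport}}
An Azumaya algebra of degree $r$ is a holomorphic bundle $\cA$ of $r\times r$ matrix algebras. The obstruction to lifting its structure group from $\mathrm{PGL}_r$ to $\mathrm{SL}_r$ is a topological invariant $w(\cA)\in H^2(X;\ZZ/r)$, normalized so that $w(\sEnd\cV)$ is the reduction of $c_1(\cV)$. For any $c\in H^2(X;\ZZ)$, let $\Az(X,\omega,c)$ be the set of isomorphism classes of such algebras which are $\omega$ polystable as vector bundles and satisfy
\[
h^0(\cA)=1,\qquad w(\cA)=c\bmod r,\qquad c_2(\cA)=\kappa c_2(X).
\]

\begin{lmm}\label{lmm:azumaya}
If $c\in\NS(X)$, then $\cV\mapsto\sEnd\cV$ is a bijection from $M(X,\omega,c)$ to $\Az(X,\omega,c)$.
\end{lmm}
\begin{proof}
The map is well defined, because a stable bundle is simple and has polystable endomorphism bundle. Let $\cA\in\Az(X,\omega,c)$. Since $c\in\NS(X)$, the image of $w(\cA)$ in $H^2(X,\cO_X^*)$ is trivial. Hence $\cA\cong\sEnd\cV$, with $\cV$ unique up to twist by a line bundle and $c_1(\cV)\equiv c\pmod r$. The group $\Pic(X)=\NS(X)$ is torsion free and saturated in $H^2(X;\ZZ)$, so exactly one twist has $c_1=c$.

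It remains to see that $\cV$ is stable. Otherwise it has a saturated subsheaf $\cB$ with $0<\rk\cB<r$ and slope at least that of $\cV$. Then $\cB\otimes\cV^\vee$ is a direct summand of $\cV\otimes\cV^\vee$. Take a retraction onto it, form its trace over $\cV^\vee$, and divide by $r$. The result is a retraction of $\cV$ onto $\cB$, which contradicts $h^0(\cA)=1$.
\end{proof}

Let $\cA\in\Az(X,\omega,c)$. It is self-dual, so $c_1(\cA)=0$ and Theorem~\ref{thm:verbitsky}(a) applies. The multiplication $\cA\otimes\cA\to\cA$ and the unit are parallel, hence holomorphic on every $X_t$. The same holds for isomorphisms between two such algebras. So $\cA\mapsto\cA_t$ defines a map $\Az(X,\omega,c)\to\Az(X_t,\omega_t,c)$ preserving the $h^p$. It is bijective, since the roles of $0$ and $t$ can be exchanged.

Because $\omega$ is generic, no non zero integral class is of type $(1,1)$ on all the $X_t$. Therefore $\NS(X_t)=0$ for all but countably many $t$, and likewise for the twistor family of $(X',\omega')$. By Theorem~\ref{thm:verbitsky}(b) these two families are the ends of a chain which induces $P$ and is glued along fibers with $\NS=0$. On such a fiber every sheaf has degree zero, so $\Az$ does not depend on the K\"ahler class. Composing along the chain we get a bijection
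\[
\Az(X,\omega,c)\lra\Az(X',\omega',P(c))=\Az(X',\omega',c'),
\]
and Lemma~\ref{lmm:azumaya} finishes the proof.\qed

\section{A spherical bundle on a $K3$ surface without curves}\label{sec:surface}
\subsection{Summary of results}
A vector bundle $\cV$ is \emph{irreducible} if it has no coherent subsheaf $\cB$ with $0<\rk\cB<\rk\cV$. An irreducible bundle is stable for every K\"ahler class, and its dual is irreducible.

\begin{prp}\label{prp:surface}
Let $S_0$ be a $K3$ surface, and let $\lambda\in H^2(S_0;\ZZ)$ satisfy $\lambda^2\equiv-2\pmod{2r_0}$. There are a deformation $S$ of $S_0$ containing no curves and an irreducible bundle $\cF$ of rank $r_0$ on $S$ such that, identifying cohomology groups along the deformation,
\[
c_1(\cF)\equiv\lambda\pmod{r_0},\qquad \Delta(\cF)=2(r_0^2-1).
\]
\end{prp}

\begin{lmm}\label{lmm:schur}
Let $(S,\cF)$ be as in Proposition~\ref{prp:surface}, and let $W,W_1$ be finite dimensional vector spaces.
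\begin{enumerate}
\item[(a)] Every map $\cF\otimes W\to\cF\otimes W_1$ defined outside a finite subset of $S$ equals $1\otimes u$ for a linear map $u$. Moreover $h^p(\sEnd\cF)=1,0,1$ for $p=0,1,2$.
\item[(b)] Every saturated subsheaf of $\cF\otimes W$ equals $\cF\otimes W'$ for a subspace $W'$.
\item[(c)] If $\cV$ is a vector bundle of rank $r_0N$ on $S$, then $\hom(\cF,\cV)\le N$ and $\hom(\cV,\cF)\le N$. If $\hom(\cV,\cF)=N$, the natural map $\cV\to\cF\otimes\Hom(\cV,\cF)^\vee$ is an isomorphism.
\end{enumerate}
\end{lmm}

\subsection{Proof of Proposition~\ref{prp:surface}}
Choose a standard basis $u,v$ of a hyperbolic plane in $\lambda^\perp$, and put $\lambda_k:=\lambda+r_0(u+kv)$. Then $\lambda_k^2=\lambda^2+2kr_0^2\equiv-2\pmod{2r_0}$. The class $\lambda_k$ is primitive, because a prime dividing it would divide both $\lambda_k\cdot v=r_0$ and $\lambda_k^2/2$. Take $k$ so large that $D':=\lambda_k$ has positive square and $D:=\lambda_{-k}$ has square less than $-2r_0^4$. By surjectivity of the period map, $S_0$ has deformations $S'$ and $S$ with $\NS(S')=\ZZ D'$ and $\NS(S)=\ZZ D$. An irreducible curve has non zero class of square at least $-2$, so $S$ contains none.

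Write $(D')^2=2r_0s-2$. The projective surface $S'$ carries a stable vector bundle with Mukai vector $(r_0,D',s)$, see~\cite{Ku} or~\cite[Chapter 10]{Hu}. Its discriminant is $2(r_0^2-1)$. Since $D\equiv D'\pmod{r_0}$, Proposition~\ref{prp:transport} gives a bundle $\cF$ on $S$ with the same rank and discriminant, and with $c_1(\cF)=D$.

Suppose that $\cF$ has a saturated subsheaf $\cB$ of rank $a$ with $0<a<r_0$, and let $b:=r_0-a$. The class $\xi:=r_0c_1(\cB)-aD$ is a non zero integral multiple of $D$, and
\[
\frac{\Delta(\cF)}{r_0}=\frac{\Delta(\cB)}{a}+\frac{\Delta(\cF/\cB)}{b}-\frac{\xi^2}{r_0ab}.
\]
Torsion free sheaves on a non algebraic surface have non negative discriminant~\cite{BL}. Hence $-D^2\le-\xi^2\le ab\,\Delta(\cF)<2r_0^4$, a contradiction.\qed

\subsection{Proof of Lemma~\ref{lmm:schur}}
An injective map between vector bundles of equal rank on $S$ is an isomorphism, because its determinant cannot vanish along a curve.

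(a): By irreducibility a non zero endomorphism of $\cF$ is injective, hence invertible. Thus $\End\cF=\CC$, and the first assertion follows from Hartogs' theorem. The second follows from Serre duality and $\chi(\cF,\cF)=2r_0^2-\Delta(\cF)=2$.

(b): A saturated subsheaf $\cB$ is reflexive, hence locally free. Choose $W''\subset W$ maximal with $\cB\cap(\cF\otimes W'')=0$. Then $\cB$ injects into $\cF\otimes(W/W'')$. For each non zero $w\in W/W''$ the image meets $\cF\otimes w$ in a non zero subsheaf, necessarily of rank $r_0$. So the injection has full rank and is an isomorphism. Now apply (a) to the inclusion of $\cB$ in $\cF\otimes W$.

(c): By (b) the kernel of the evaluation map $\cF\otimes\Hom(\cF,\cV)\to\cV$ has the form $\cF\otimes W'$, and clearly $W'=0$. Hence $\hom(\cF,\cV)\le N$, and in case of equality evaluation is an isomorphism. The same argument for $\cF^\vee$ and $\cV^\vee$ gives the rest.\qed

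\section{The basic bundle on $S^{[n]}$}\label{sec:basic}
\subsection{Summary of results}
In this section and the next, $(S,\cF)$ is as in Proposition~\ref{prp:surface}, $D:=c_1(\cF)$, and $X:=S^{[n]}$ is the Douady space. Let $\gamma\colon X\to S^{(n)}$ and $\pi\colon S^n\to S^{(n)}$ be the natural maps. Let $Y$ be their reduced fiber product, with projections $\rho\colon Y\to X$ and $\tau=(\tau_1,\dots,\tau_n)\colon Y\to S^n$. The symmetric group $\fS_n$ acts on $Y$ and on $\cF^{\boxtimes n}$ by permutations. Following~\cite{OG1} we set
\[
\cE=\cF[n]^+:=\big(\rho_*\tau^*\cF^{\boxtimes n}\big)^{\fS_n}.
\]

\begin{prp}\label{prp:basic}
The sheaf $\cE$ is an irreducible vector bundle of rank $r$, all cohomology groups of $\sEnd^0\cE$ vanish, and
\[
c_1(\cE)=N\mu(D)-r_-\delta,\qquad \Delta(\cE)=\kappa c_2(X).
\]
\end{prp}

\subsection{The surfaces $\Gamma$}\label{subsec:gamma}
Let $U_k\subset S^k$ be the set of $k$-tuples of distinct points. We regard $U_n$ as an open subset of $Y$. Let $Y_j\subset Y$ be the open set where the coordinates other than the $j$-th are distinct, and let $Y_*:=\bigcup_jY_j$. Then $Y_*$ is the blow up of $\tau(Y_*)$ along the diagonals, which are disjoint there. We call $R$ the exceptional divisor, so that $Y_*\setminus R=U_n$. The quotient $X_*:=Y_*/\fS_n$ is open in $X$, with complement of codimension at least two. The map $\rho\colon Y_*\to X_*$ is simply ramified along $R$, and on $Y_*$ we have $\rho^*\delta=[R]$ and $\rho^*\mu(\alpha)=\sum_j\tau_j^*\alpha$.

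Each component of $R$ is fixed pointwise by a transposition. This splits the restriction of $\tau^*\cF^{\boxtimes n}$ to $R$ into eigenbundles $\cW^+$ and $\cW^-$, corresponding to $\Sym^2\cF$ and $\bigwedge^2\cF$. They have ranks $r_+$ and $r_-$, and they are pulled back from the diagonals. Let $t$ be an anti-invariant local equation of $R$. Locally $\cE$ has a basis formed by $r_+$ invariant frame vectors of $\tau^*\cF^{\boxtimes n}$ and by $t$ times $r_-$ anti-invariant ones. So on $Y_*$ there is an exact sequence
\begin{equation}\label{modification}
0\lra\rho^*\cE\overset{\iota}{\lra}\tau^*\cF^{\boxtimes n}\lra\cW^-\lra0.
\end{equation}

Forgetting the $j$-th point defines a smooth proper map $p_j\colon Y_j\to U_{n-1}$. Any fiber $\Gamma$ is the blow up $\beta\colon\Gamma\to S$ at $n-1$ distinct points. Its exceptional divisor $C:=R\cap\Gamma$ is a canonical divisor, and $C^2=-(n-1)$. Restricting~\eqref{modification} gives
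\begin{equation}\label{ongamma}
0\lra\rho^*\cE|_\Gamma\lra\beta^*\cF^{\oplus N}\lra\cO_C^{\oplus r_-}\lra0.
\end{equation}

\subsection{Proof of Proposition~\ref{prp:basic}}
\subsubsection{Local freeness and cohomology}
Let $\cP:=\rho_*\cO_Y$. We use the following facts, which hold when $S$ is replaced by the affine plane. The sheaf $\cP$ is locally free~\cite{Ha1}. By the McKay correspondence~\cite{BKR,Ha2}, $\sEnd\cP$ has no higher cohomology and $\End\cP$ is the skew group algebra $\CC[\CC^{2n}]\rtimes\fS_n$. In particular $R^p\gamma_*\sEnd\cP=0$ for $p>0$, and $\gamma_*\sEnd\cP$ is reflexive.

These statements carry over to $S$. Indeed $S^{(n)}$ is covered by open sets $\Omega^{(n)}$, where $\Omega\subset S$ is a finite disjoint union of small balls, and such an $\Omega$ embeds in $\CC^2$. Moreover $\cF$ is trivial on $\Omega$, so over $\Omega^{(n)}$ the sheaf $\cE$ is a direct summand of $\cP^{\oplus r}$. Therefore $\cE$ is locally free, $R^p\gamma_*\sEnd\cE=0$ for $p>0$, and $\gamma_*\sEnd\cE$ is reflexive. The last sheaf agrees with the reflexive sheaf $(\pi_*\sEnd\cF^{\boxtimes n})^{\fS_n}$ away from the diagonal, which has codimension two. So they agree everywhere, and
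\[
H^*(X,\sEnd\cE)\cong H^*(S^n,\sEnd\cF^{\boxtimes n})^{\fS_n}\cong\Sym^nH^*(S,\sEnd\cF).
\]
By Lemma~\ref{lmm:schur}(a) this space has dimension $n+1$, as does $H^*(X,\cO_X)$. Hence $H^*(X,\sEnd^0\cE)=0$.

\subsubsection{Irreducibility}
Let $\cB\subset\cE$ be a coherent subsheaf. Choose $x\in U_n$ such that $\cB$ is a subbundle near $\rho(x)$, with fiber $B\subset\cF_{x_1}\otimes\dots\otimes\cF_{x_n}$. Let $\Gamma$ be the fiber of $p_j$ through $x$, and let $W:=\bigotimes_{k\ne j}\cF_{x_k}$. Take the image of $\rho^*\cB|_\Gamma$ in $\beta^*\cF\otimes W$, push it forward to $S$, and saturate. Lemma~\ref{lmm:schur}(b) gives $B=\cF_{x_j}\otimes W'$. Thus $B$ is invariant under $\End(\cF_{x_j})$ for every $j$, and so its dimension is $0$ or $r$.

\subsubsection{Chern classes}
The formula for $c_1(\cE)$ follows from~\eqref{modification}, because $H^2(X;\ZZ)$ injects into $H^2(Y_*;\QQ)$.

Since $H^2(X,\sEnd^0\cE)=0$, the projective bundle $\PP(\cE)$ extends to every small deformation of $X$ by~\cite[Theorem 6.1]{Ho}. So $\Delta(\cE)$ lies in the space $I\subset H^4(X;\QQ)$ of classes which stay of type $(2,2)$ on all small deformations. This space contains $c_2(X)$ and the class $q^\vee$ dual to $q$. It has dimension one if $n\le3$, and dimension two if $n\ge4$, see~\cite{Zh}. We test $\Delta(\cE)-\kappa c_2(X)$ on one surface in the first case, and on two in the second.

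From~\eqref{ongamma} and $\ch(\cO_C)=C-C^2/2$ we get
\[
\int_\Gamma\rho^*\Delta(\cE)=N^2\Delta(\cF)-r_+r_-C^2=\kappa\,\big(24+3(n-1)\big).
\]
The normal bundle of $\Gamma$ in $Y_*$ is trivial, and $\rho^*\Omega^1_X\to\Omega^1_{Y_*}$ has cokernel $\cO_R(-R)$. Hence
\[
\int_\Gamma\rho^*c_2(X)=\ch_2(\cO_C(-C))-\ch_2(\Omega^1_\Gamma)=\tfrac32(n-1)+\big(24+\tfrac32(n-1)\big).
\]
So $\Delta(\cE)-\kappa c_2(X)$ has integral zero on $\Gamma$, while $c_2(X)$ does not. This settles the case $n\le3$.

For $n\ge4$ let $Q\cong\PP^1\times\PP^1$ be the fiber of $\gamma$ over $2x_1+2x_2+x_3+\dots+x_{n-2}$, with the $x_k$ distinct. A neighborhood of $Q$ is $\Omega_1^{[2]}\times\Omega_2^{[2]}\times\Omega_3\times\dots\times\Omega_{n-2}$, where $\Omega_k$ is a ball around $x_k$. Accordingly $\sEnd\cE|_Q$ is a tensor product, and $T_X|_Q$ is a direct sum, of pull-backs of degree zero bundles on the two lines. Thus $\Delta(\cE)$ and $c_2(X)$ vanish on $Q$. On the other hand $\int_Qq^\vee=-\int_Q\delta^2/(2n-2)=-1/(n-1)$. The classes in $I$ vanishing on $Q$ therefore form the line $\QQ c_2(X)$. So $\Delta(\cE)$ lies on this line, and the integrals over $\Gamma$ give $\Delta(\cE)=\kappa c_2(X)$.\qed

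\section{Uniqueness on $S^{[n]}$}\label{sec:unique}
\subsection{Summary of results}
We keep the notation of Section~\ref{sec:basic}. The following result has no stability hypothesis.

\begin{prp}\label{prp:unique}
A vector bundle $\cG$ on $X=S^{[n]}$ with the same rank, first Chern class and discriminant as $\cE$ is isomorphic to $\cE$.
\end{prp}

\subsection{Proof of Proposition~\ref{prp:unique}}
Note that $\det\cG\cong\det\cE$. The complement of $U_n$ in $S^n$ has codimension two. So $U_n$ is simply connected, and sections over $U_n$ of a vector bundle on $S^n$ extend to $S^n$.

\subsubsection{Mukai's argument}
Let $\Gamma$ be any fiber of any $p_j$, and let $\cV:=\rho^*\cG|_\Gamma$. It has the same Chern character as $\rho^*\cE|_\Gamma$. By Serre duality $\chi(\cO_C,\beta^*\cF)=r_0\chi(\cO_C(C))=0$. Hence Riemann--Roch and~\eqref{ongamma} give $\chi(\cV,\beta^*\cF)=N\chi(\cF,\cF)=2N$. By Serre duality again,
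\[
\hom(\cV,\beta^*\cF)+\hom(\beta^*\cF,\cV(C))\ge2N.
\]
The vector bundle $\overline\cV:=(\beta_*\cV)^{\vee\vee}$ on $S$ agrees with $\cV$ on $\Gamma\setminus C$. Restriction to $\Gamma\setminus C$ and Hartogs' theorem give injections
\[
\Hom(\cV,\beta^*\cF)\hookrightarrow\Hom(\overline\cV,\cF),\qquad \Hom(\beta^*\cF,\cV(C))\hookrightarrow\Hom(\cF,\overline\cV).
\]
By Lemma~\ref{lmm:schur}(c) both targets have dimension at most $N$. So all four spaces have dimension $N$, and by the same lemma $\cV\to\beta^*\cF\otimes\Hom(\cV,\beta^*\cF)^\vee$ is an isomorphism away from $C$.

This holds on every fiber of $p_j$. By Grauert's theorem $p_{j*}\sHom(\rho^*\cG,\tau_j^*\cF)$ is locally free of rank $N$ and commutes with base change. Let $\cM_j$ be its dual. We obtain a map
\[
\epsilon_j\colon\rho^*\cG|_{Y_j}\lra\tau_j^*\cF\otimes p_j^*\cM_j
\]
which is an isomorphism over $U_n$.

\subsubsection{An isomorphism over $U_n$}
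Over $U_n$, the map $\epsilon_j$ defines an action of the algebra $\tau_j^*\sEnd\cF$ on $\rho^*\cG$. These $n$ actions commute. To see this, let $k\ne j$ and restrict to a fiber $\Gamma\setminus C$ of $p_j|_{U_n}$. There the coordinate $x_k$ is constant, so each element of $\End(\cF_{x_k})$ acts as a holomorphic endomorphism of $\rho^*\cG|_{\Gamma\setminus C}$. Through $\epsilon_j$ this bundle is $\cF\otimes\CC^N$. By Lemma~\ref{lmm:schur}(a) the endomorphism has the form $1\otimes u$, and so it commutes with the $j$-th action.

We get a unital homomorphism of algebras $\sEnd(\cF^{\boxtimes n})\to\sEnd(\rho^*\cG)$ over $U_n$. It is an isomorphism, because matrix algebras are simple and the ranks agree. Hence $\rho^*\cG\cong\cF^{\boxtimes n}\otimes\cL$ over $U_n$, for a line bundle $\cL$. Comparing determinants, $\cL^{\otimes r}$ is trivial. Since $U_n$ is simply connected, $\cL$ is trivial. So there is an isomorphism
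\[
\varphi\colon\rho^*\cG|_{U_n}\lra\cF^{\boxtimes n}|_{U_n}.
\]
It is unique up to a scalar, because $\End(\cF^{\boxtimes n})=\CC$ by the K\"unneth formula.

\subsubsection{Extension and descent}
By Lemma~\ref{lmm:schur}(a), applied on the fibers of $p_j|_{U_n}$, we have $\varphi\circ\epsilon_j^{-1}=1\otimes p_j^*\psi_j$ for a map $\psi_j\colon\cM_j\to\cF^{\boxtimes(n-1)}$ on $U_{n-1}$. This map is holomorphic because its pull-back is. Thus $\varphi=(1\otimes p_j^*\psi_j)\circ\epsilon_j$ extends to $Y_j$. As $j$ is arbitrary, $\varphi$ extends to a map $\rho^*\cG\to\tau^*\cF^{\boxtimes n}$ on $Y_*$.

Let $\iota$ be as in~\eqref{modification}. Then $\det\varphi$ and $\det\iota$ are sections of the same line bundle. Their ratio is holomorphic on $U_n$, hence constant. So $\det\varphi$ vanishes along $R$ to order exactly $r_-$.

The group $\fS_n$ acts on the line $\CC\varphi$ either trivially or by the sign character. Suppose the latter. A transposition fixing a point $y\in R$ acts trivially on the fiber of $\rho^*\cG$ at $y$, so $\varphi_y$ takes values in $\cW^-_y$ and has corank at least $r_+$. Then $\det\varphi$ vanishes along $R$ to order at least $r_+>r_-$, a contradiction.

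Hence $\varphi$ is invariant. By adjunction it defines a map $\cG\to\cE$ over $X_*$, which is generically an isomorphism and extends to $X$ by Hartogs' theorem. Its determinant is a non zero section of a trivial line bundle on $X$. Therefore it is an isomorphism.\qed

\section{Proof of Theorems~\ref{thm:kahler} and~\ref{thm:main}}\label{sec:end}
\subsection{Proof of Theorem~\ref{thm:kahler}}
Apply Proposition~\ref{prp:surface} to $(S_0,\lambda)$, and let $(S,\cF)$ be the result. Put $c':=c_1(\cF[n]^+)$. Choose a generic K\"ahler class $\omega'$ on $S^{[n]}$; one only has to avoid countably many hyperplanes. By Propositions~\ref{prp:basic} and~\ref{prp:unique}, the set $M(S^{[n]},\omega',c')$ has the single element $\cF[n]^+$, and $h^p(\sEnd\cF[n]^+)=h^p(\cO_{S^{[n]}})$ for all $p$.

The deformation from $S_0$ to $S$ induces one from $S_0^{[n]}$ to $S^{[n]}$, compatible with $\mu$ and $\delta$. It carries $P(c)$ to a class congruent to $c'$ modulo $r$, by~\eqref{congruences} and because $c_1(\cF)\equiv\lambda\pmod{r_0}$. The theorem now follows from Proposition~\ref{prp:transport}.\qed

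\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:last}
Let $(X,h)$ belong to $\cK^{il}_e(2n)^{\rm good}$. By definition of this component, there is a parallel transport operator $P$ with $P(h)=h_0$. Put $c:=(gN/i)h$ and $\lambda:=glH$. Then $P(c)=N\mu(\lambda)-r_-\delta$, and by~\eqref{hyp2} and~\eqref{hyp3}
\[
4\lambda^2=8g^2l^2m_0=g^2\bar e+2(n-1)(r_0-1)^2\equiv-8\pmod{8r_0}.
\]
So~\eqref{congruences} holds. If $\NS(X)=\ZZ h$ then $h$ is generic, and Theorem~\ref{thm:kahler} gives the conclusion of Theorem~\ref{thm:main} for $(X,h)$.

It remains to pass from very general points to general ones. Choose a family of polarized varieties over an irreducible variety $T$ dominating $\cK^{il}_e(2n)^{\rm good}$. By Maruyama's theorems~\cite{Mar1,Mar2}, the stable vector bundles on the fibers which satisfy~\eqref{invariants} form a bounded family and have a coarse moduli space of finite type over $T$. The vanishing of $H^*(\sEnd^0\cE)$ is an open condition on this space. Hence the set of $t\in T$ for which the conclusion of the theorem holds is constructible. It contains all points of Picard number one, and these are Zariski dense. So it contains a dense open subset of $T$, whose image contains a dense open subset of $\cK^{il}_e(2n)^{\rm good}$.\qed

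\begin{rmk}\label{rmk:components}
Theorem~\ref{thm:main} holds on every component of $\cK^{il}_e(2n)$. Let $(X,h)$ be any point of this space, and put $a:=il$, a divisor of $2n-2$. A parallel transport operator takes $h$ to a class $h_1=a\mu(\xi)-b_1\delta$ on $S_0^{[n]}$ with $\gcd(a,b_1)=1$. We have $\gcd(a,ir_0)=i$, and $b_0,b_1$ are both odd if $i=2$. So there is an integer $b$ with $b\equiv b_1\pmod a$ and $b\equiv b_0\pmod{ir_0}$.

By the first congruence $e+(2n-2)b^2=2a^2m$ for an integer $m$. Choose a primitive $H'\in H^2(S_0;\ZZ)$ of square $2m$, and let $h':=a\mu(H')-b\delta$. The primitive classes $h_1$ and $h'$ have the same square and divisibility, and $h_1/a=h'/a$ in the discriminant group. By Eichler's criterion~\cite[Proposition 3.3]{GHS}, $h_1$ is mapped to $h'$ by an orientation preserving isometry acting trivially on the discriminant group. Such an isometry is a monodromy operator~\cite[Lemma 9.2]{MaS}. So $P(h)=h'$ for some parallel transport operator $P$.

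Put $\lambda:=glH'$, so that $\lambda^2=g^2(e+(2n-2)b^2)/i^2$. By the second congruence, replacing $b_0$ with $b$ changes neither this number modulo $2r_0$ nor $gNb/i$ modulo $r$. Hence~\eqref{congruences} holds for $c=(gN/i)h$, and one concludes as in Subsection~\ref{subsec:last}.
\end{rmk}

\begin{thebibliography}{Mar81}

\bibitem[BL87]{BL} C.~B\u anic\u a and J.~Le Potier, \emph{Sur l'existence des fibr\'es vectoriels holomorphes sur les surfaces non-alg\'ebriques}, J. Reine Angew. Math. \textbf{378} (1987).

\bibitem[BKR01]{BKR} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem[GHS09]{GHS} V.~Gritsenko, K.~Hulek and G.~K.~Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra \textbf{322} (2009).

\bibitem[Ha01]{Ha1} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001).

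\bibitem[Ha02]{Ha2} M.~Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. \textbf{149} (2002).

\bibitem[Ho74]{Ho} E.~Horikawa, \emph{On deformations of holomorphic maps II}, J. Math. Soc. Japan \textbf{26} (1974).

\bibitem[Hu16]{Hu} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[Ko87]{Ko} S.~Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem[Ku90]{Ku} S.~A.~Kuleshov, \emph{An existence theorem for exceptional bundles on K3 surfaces}, Math. USSR-Izv. \textbf{34} (1990).

\bibitem[Ma07]{Ma1} E.~Markman, \emph{Integral generators for the cohomology ring of moduli spaces of sheaves over Poisson surfaces}, Adv. Math. \textbf{208} (2007).

\bibitem[Ma11]{MaS} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math. \textbf{8}, 2011.

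\bibitem[Ma17]{Ma2} E.~Markman, \emph{Stability of a natural sheaf over the cartesian square of the Hilbert scheme of points on a K3 surface}, Math. Z. \textbf{287} (2017).

\bibitem[Ma20]{Ma3} E.~Markman, \emph{The Beauville--Bogomolov class as a characteristic class}, J. Algebraic Geom. \textbf{29} (2020); arXiv:1105.3223.

\bibitem[Ma24]{Ma4} E.~Markman, \emph{Stable vector bundles on a hyper-K\"ahler manifold with a rank 1 obstruction map are modular}, Kyoto J. Math. \textbf{64} (2024); arXiv:2107.13991.

\bibitem[Mar77]{Mar1} M.~Maruyama, \emph{Moduli of stable sheaves I}, J. Math. Kyoto Univ. \textbf{17} (1977).

\bibitem[Mar81]{Mar2} M.~Maruyama, \emph{On boundedness of families of torsion free sheaves}, J. Math. Kyoto Univ. \textbf{21} (1981).

\bibitem[Mu87]{Mu} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987.

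\bibitem[OG22]{OG1} K.~G.~O'Grady, \emph{Modular sheaves on hyperk\"ahler varieties}, Algebr. Geom. \textbf{9} (2022); arXiv:1912.02659.

\bibitem[OG24]{OG2} K.~G.~O'Grady, \emph{Rigid stable vector bundles on hyperk\"ahler varieties of type $K3^{[n]}$}, J. Inst. Math. Jussieu \textbf{23} (2024).

\bibitem[OG26a]{OG3} K.~G.~O'Grady, \emph{Moduli of sheaves on hyperk\"ahler manifolds}, arXiv:2602.23194.

\bibitem[OG26b]{OG4} K.~G.~O'Grady, \emph{HK manifolds of Type $K3^{[a^2+1]}$ as moduli spaces of projective bundles on HK manifolds of Type $K3^{[2]}$}, arXiv:2606.03775.

\bibitem[UY86]{UY} K.~Uhlenbeck and S.-T.~Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. \textbf{39} (1986).

\bibitem[Ve96a]{Ve1} M.~Verbitsky, \emph{Hyperholomorphic bundles over a hyperk\"ahler manifold}, J. Algebraic Geom. \textbf{5} (1996); arXiv:alg-geom/9307008.

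\bibitem[Ve96b]{Ve2} M.~Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. \textbf{6} (1996); arXiv:alg-geom/9511009.

\bibitem[Zh15]{Zh} L.~Zhang, \emph{Character formulas on cohomology of deformations of Hilbert schemes of K3 surfaces}, J. London Math. Soc. \textbf{92} (2015); arXiv:1301.6129.

\end{thebibliography}
\end{document}
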